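# Minimal size of localized structures in driven Kerr cavities: a general bound and its sharp scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a lower bound on the area of every stationary localized structure in a uniformly driven Kerr cavity, for an arbitrary linear nonlocal response. For a weakly nonlocal planar cavity with bi-Laplacian coefficient $D_2$ and pump amplitude $F$, the area is at least $0.36\sqrt{|D_2|}/F$, whatever the diffraction and the detuning. For $D_2<0$ and strong pumping, we construct asymptotically stable two-dimensional solitons that reach this bound up to a constant factor. With an untruncated integrable kernel and fully compensated diffraction, stable structures can instead be arbitrarily small at fixed pump.

---

Many driven dissipative media can sustain an isolated spot on a uniform background. In optical resonators these localized structures (LSs) are known as cavity solitons. They serve as addressable pixels [1] and as sources of frequency combs [2], and both uses favor narrow structures. In this work, we ask how small an LS can be once the pump is given.

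In the Lugiato-Lefever (LL) model [3], the size is set by diffraction, which a left-handed layer can compensate [4]. Gelens *et al.* [5] observed that the nonlocal response of that layer then takes over, and modeled it by a bi-Laplacian term. By numerical continuation of radial solitons at detunings $\Delta<\sqrt3$, they found a smallest stable width proportional to $|D_2|^{1/4}$. Such a computation leaves open whether other branches, other shapes or larger detunings give smaller structures. It also leaves open whether the limit survives without the truncation of the kernel.

Fourth-order terms have since been studied by numerical and approximate methods, in planar cavities [6], for temporal solitons [7–9] and for light bullets [10]. The narrowing of temporal solitons with the pump is known from calculations that assume a pulse shape [7,11]. The rigorous results closest to ours are one-dimensional and have second-order dispersion. Mandel and Reichel [12] obtained a priori bounds for periodic states. Bengel [13] proved the existence and stability of solitons near the conservative limit, and Ref. [14] treats periodic forcing. In two dimensions that limit is prone to collapse, and we know only of numerical evidence for stable solitons [5,15].

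Here we prove a size limit for all stationary LSs, in any dimension and for any dispersion relation [Eq. (6)]. We then show that stable solitons attain its scaling in the model of Ref. [5] with $D_2<0$ [Eq. (25)]. Finally, we show that the limit can disappear when the full kernel is kept.

We consider the mean-field equation in $n$ transverse dimensions,

$$\partial_tA=F-(\gamma+i\omega)A+i|A|^2A .\tag{1}$$

The pump amplitude is $F>0$. The loss $\gamma(\mathbf k)\ge1$ and the dispersion relation $\omega(\mathbf k)$ are real, continuous Fourier multipliers. The cavity of Ref. [5] has $n=2$, $\gamma=1$ and

$$\omega=\Delta_b+\mathcal Dk^2-\hat\theta(\mathbf k),\tag{2}$$

with bare detuning $\Delta_b$, diffraction coefficient $\mathcal D$ and nonlocal kernel $\theta$. Expanding $\hat\theta$ to fourth order gives the weakly nonlocal model

$$\omega=\Delta+D_1k^2-D_2k^4,\qquad \eta=D_2/D_1^2 .\tag{3}$$

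A homogeneous steady state $A_s$, of intensity $I_s=|A_s|^2$, satisfies

$$[\omega(0)-i\gamma(0)-I_s]A_s=-iF,\tag{4}$$

so that $|A_s|\le F$. By an LS we mean a stationary solution $A=A_s+u$ with $u$ nonzero, bounded and integrable. No symmetry or stability is assumed.

Writing $\|\cdot\|_p$ for the $L^p$ norm and $\int_k=(2\pi)^{-n}\int d^nk$, we define

$$S=\frac{\|u\|_1^2}{\|u\|_2^2},\qquad \mathcal N(W)=\sup_{c\in\mathbb R}\int_k\mathbf 1_{\{c\le\omega\le c+W\}} .\tag{5}$$

We call $S$ the area of the LS. It is the geometric area for a flat-topped spot. By the Cauchy-Schwarz inequality, any region carrying a fraction $q$ of $\int|u|$ has area at least $q^2S$. The function $\mathcal N(W)$ is the largest number of cavity modes per unit area in a frequency window of width $W$.

Our first result is that *every LS of Eq. (1) obeys*

$$S\,\mathcal N(W)\ \ge\ \frac{1}{2+37F^2/W}\qquad\text{for all }W>0 .\tag{6}$$

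An LS must therefore be large enough to hold a quarter of a mode within a window of width $18.5F^2$.

The proof starts from the power balance. With $G=|A|^2A-I_sA_s$, which is bounded and integrable, the stationary equation reads

$$(\omega-i\gamma)\hat u=\hat G .\tag{7}$$

Both sides are continuous. Set $M=\|u\|_2^2$ and $U=\int u$. Evaluating Eq. (7) at $\mathbf k=0$, and pairing it with $\hat u$, we get

$$\int G=[\omega(0)-i\gamma(0)]U,\qquad \int_k\gamma|\hat u|^2=-\mathrm{Im}\int\bar uG .$$

Pointwise, $\mathrm{Im}(\bar AG)=I_s\,\mathrm{Im}(\bar A_su)$. Substituting $\bar u=\bar A-\bar A_s$ and using Eq. (4) then gives

$$M\le\int_k\gamma|\hat u|^2=\mathrm{Im}\{\bar A_s[\omega(0)-i\gamma(0)-I_s]U\}\le F\|u\|_1 .$$

Since $\|u\|_1=\sqrt{SM}$, this means that

$$M\le F^2S .\tag{8}$$

Next we show that a small LS must occupy modes far from resonance. We may assume that $\mathcal N(W)$ is finite. Let

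$$\mu(\mathbf k)=|\omega(\mathbf k)-2I_s|+\frac W2,\qquad T=\int_k\mu|\hat u|^2,\qquad \rho=\frac{2\mathcal N(W)}{W}.$$

The number $T$ is positive, and it is finite by Eq. (7). The set $\{\mu\le\nu\}$ is empty for $\nu<W/2$. Otherwise it corresponds to a frequency interval of length $2\nu-W$, which is covered by at most $2\nu/W$ windows. In both cases $\int_k\mathbf 1_{\{\mu\le\nu\}}\le\rho\nu$. As $|\hat u|^2\le\|u\|_1^2=SM$, we find

$$T=\int_0^\infty\! d\nu\int_k\mathbf 1_{\{\mu>\nu\}}|\hat u|^2\ \ge\ M\int_0^\infty(1-S\rho\nu)_+\,d\nu=\frac{M}{2S\rho}.\tag{9}$$

The same quantity controls the Kerr term, by an argument of Rumin [16]. Let $w$ be any function with $|\hat w|=|\hat u|$. Its Fourier components in $\{\mu\le\nu\}$ contribute at most $\sqrt{M\rho\nu}$ to $|w|$ at any point. Parseval's identity for the remaining components gives

$$T\ge\int d^nr\int_0^\infty\big(|w|-\sqrt{M\rho\nu}\big)_+^2\,d\nu=\frac{\|w\|_4^4}{6M\rho}.$$

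With Eq. (8), this becomes

$$\|w\|_4^4\le6F^2S\rho\,T .\tag{10}$$

We now write Eq. (7) as $(\omega-2I_s-i\gamma)\hat u=\hat R$, where

$$R=A_s^2\bar u+2A_s|u|^2+\bar A_su^2+|u|^2u .$$

Define $v$ by $\hat v=\hat u$ where $\omega\ge2I_s$, and $\hat v=-\hat u$ elsewhere. Then $T=WM/2+\mathrm{Re}\int\bar vR$. Hölder's inequality and $|A_s|\le F$ yield

$$T\le\Big(\frac W2+F^2\Big)M+3F\sqrt M\,\|u\|_4^2+\|v\|_4\|u\|_4^3 .\tag{11}$$

We insert $M\le2S\rho T$ from Eq. (9), apply Eq. (10) to $u$ and $v$, and divide by $T$. The result is

$$1\le S\rho\,[W+(8+6\sqrt3)F^2].$$

Because $16+12\sqrt3<37$, this proves Eq. (6).

To apply the bound to Eq. (3), put $s=k^2$, so that $\int_k=\int ds/4\pi$. Then $\omega=\text{const}-D_2(s-s_0)^2$, with $s_0=D_1/2D_2$. On each side of $s_0$, a frequency window of width $W$ corresponds to an interval of length at most $\sqrt{W/|D_2|}$. Hence $\mathcal N(W)\le\sqrt{W/|D_2|}/2\pi$. Taking $W=18.5F^2$, we obtain

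$$S\ge0.36\,\frac{\sqrt{|D_2|}}{F}\qquad\text{for all real }D_1\text{ and }\Delta .\tag{12}$$

This holds in particular for $\eta>0$, where diffraction and nonlocality can cancel on a ring of wavevectors.

For $\eta<0$ and $D_1\ge0$, only one side of $s_0$ contributes, which doubles the bound. In this case we also have $\mathcal N(W)\le W/4\pi D_1$, in which we can let $W\to0$. Together these give

$$S\ge\max\Big\{0.33\,\frac{D_1}{F^2},\ 0.73\,\frac{\sqrt{|D_2|}}{F}\Big\}.\tag{13}$$

The diffraction limit and the nonlocal limit are thus two cases of one inequality. For the parameters of Ref. [5], $\Delta=1.23$ and $I_s\le1$, we have $F^2\le1.053$. The equivalent diameter $2\sqrt{S/\pi}$ of any LS then exceeds $0.66|D_2|^{1/4}$ for $\eta>0$ and $0.95|D_2|^{1/4}$ for $\eta<0$.

More generally, $\omega=\Delta+|k|^\alpha$ with $\alpha\ge n$ has $\mathcal N\propto W^{n/\alpha}$, so the linear size $S^{1/n}$ is at least a constant times $F^{-2/\alpha}$. For $n=1$ and $\alpha=2$ the bound is $S\ge0.73/F$. The sech approximation at its largest detuning, $\Delta=\pi^2F^2/8$ [11], gives $S=\sqrt2\pi/F$, about six times as much.

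A bound on $S$ does not exclude a narrow peak on a broad pedestal. We therefore also bound the quantity used in Ref. [5], $\xi=d_{\rm FWHM}/|D_2|^{1/4}$, taking the width where $|A|^2$ falls to half its peak value. Let $D_1\ge0>D_2$, and consider a radial LS whose modulus has its maximum $m$ at the origin. It is smooth by elliptic regularity, and Eq. (1) gives

$$\|(D_1-|D_2|\nabla^2)\nabla^2A\|_\infty\le\Gamma m,\qquad \Gamma=m^2+\sqrt{1+\Delta^2}+F/m .$$

For $D_1>0$, the operator $D_1(D_1-|D_2|\nabla^2)^{-1}$ is convolution with a probability density. Thus $D_1\|\nabla^2A\|_\infty\le\Gamma m$ for all $D_1\ge0$, and so $|D_2|\,\|\nabla^4A\|_\infty\le2\Gamma m$. The Kallman-Rota inequality [17], applied to the heat semigroup, states that $\|\nabla^2A\|_\infty^2\le4\|A\|_\infty\|\nabla^4A\|_\infty$. Integrating the radial Laplacian, we find

$$|A(r)-A(0)|\le\frac{r^2}{4}\|\nabla^2A\|_\infty\le\frac{mr^2}{4}\sqrt{\frac{8\Gamma}{|D_2|}} .$$

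At half intensity the left side is at least $(1-2^{-1/2})m$. It follows that

$$\xi\ge1.28\,\Gamma^{-1/4}.\tag{14}$$

We now turn to attainability. Our second result is that *there are constants $C$ and $F_0$ such that, for every $D_2<0$ and $F\ge F_0$, some choice of $\Delta>0$ and $D_1>0$ in Eq. (3) supports a stable radial LS with*

$$S\le C\,\frac{\sqrt{|D_2|}}{F},\qquad \xi\le\frac{C}{\sqrt F}.\tag{15}$$

Stable means that any sufficiently small perturbation in the Sobolev space $H^2(\mathbb R^2)$, radial or not, stays small and relaxes exponentially to a translate of the LS.

As in the one-dimensional theory [13,18], we perturb a conservative soliton. We fix a small $\delta>0$ and set

$$\epsilon=\frac1\Delta,\quad \ell^4=\frac{|D_2|}{\delta\Delta},\quad D_1=\Delta\ell^2,\quad \mathbf y=\frac{\mathbf r}{\ell},\quad\tau=\Delta t .$$

With $A=\sqrt\Delta\,\psi$, up to a constant phase, Eq. (1) becomes

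$$\partial_\tau\psi=\epsilon(g-\psi)-i(P\psi-|\psi|^2\psi),\qquad P=1-\nabla^2+\delta\nabla^4 .\tag{16}$$

Here $|g|=F\sqrt\epsilon$, and the phase of $g$ is ours to choose. We use the real scalar product $\langle a,b\rangle=\mathrm{Re}\int\bar ab$.

At $\epsilon=0$ we need a real radial solution of $PQ=Q^3$ for which $L_-=P-Q^2$ and $L_+=P-3Q^2$ have three properties:

(i) $L_-\ge0$, and its kernel is spanned by $Q$.

(ii) $L_+$ has exactly one negative eigenvalue, and its kernel is spanned by $\partial_1Q$ and $\partial_2Q$.

(iii) The radial function $\chi=L_+^{-1}Q$ satisfies $\langle Q,\chi\rangle<0$.

For $\delta=0$, the positive, radially decreasing and exponentially decaying Townes soliton $Q_0$ satisfies (i) and (ii) [19]. Their extension to $\delta>0$ is known [20], and (iii) expresses the known stabilizing effect of fourth-order dispersion [21]. We derive them in the form needed here.

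Let $X^j$ be the space of radial functions $w$ with $(1+y^2)w\in H^j$. The space $X^6$ is an algebra contained in $L^1\cap L^\infty$. The symbol of $P^{-1}$ and its first two derivatives are continuous in $\delta\ge0$, uniformly in $\mathbf k$. Hence $P^{-1}$ is norm continuous in $\delta$ on $X^6$. At $\delta=0$, the derivative of $Q-P^{-1}Q^3$ at $Q_0$ is the identity plus a compact operator, and it is injective on radial functions by (ii). The implicit function theorem gives a solution $Q$ that tends to $Q_0$ in $X^6$ as $\delta\to0$. In particular, $\int Q=\int Q^3>0$.

The operators $L_\pm$ converge in the norm-resolvent sense, so their numbers of eigenvalues near zero and below it do not change. The exact zero modes $Q$ and $\partial_jQ$ account for all the eigenvalues near zero. This gives (i) and (ii).

For (iii), let $\tilde Q=Q+\mathbf y\cdot\nabla Q$. Direct calculation gives

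$$L_+\tilde Q=-2Q+2\delta\nabla^4Q,\qquad\langle\tilde Q,Q\rangle=0,\qquad\langle\tilde Q,\nabla^4Q\rangle=2\|\nabla^2Q\|_2^2 .$$

The inverse of $L_+$ on radial functions is uniformly bounded, so $\chi\to-\tilde Q_0/2$ in $L^2$. Pairing the first identity with $\chi$, we obtain

$$\langle Q,\chi\rangle=\delta\langle\nabla^4Q,\chi\rangle=-\delta\|\nabla^2Q_0\|_2^2+o(\delta)<0 .\tag{17}$$

From now on $\delta$ is fixed.

To continue $Q$ to $\epsilon>0$, we take $g=g_1-i$ and treat the real number $g_1$ as an unknown. Equation (16) has a homogeneous state $\psi_s=-i\epsilon g+O(\epsilon^2)$, which is smooth in $(\epsilon,g_1)$. We seek a stationary solution

$$\Psi=\psi_s+Q+\epsilon(z_1+iz_2),\tag{18}$$

with real $z_1,z_2\in X^6$ and $\langle z_2,Q\rangle=0$. We subtract the equation for $\psi_s$ from that for $\Psi$ and divide by $\epsilon$. The resulting equation takes values in $X^2$ and is smooth in $(z_1,z_2,g_1,\epsilon)$. At $\epsilon=0$ it reads

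$$L_+z_1=-3Q^2,\qquad L_-z_2+g_1Q^2=Q .\tag{19}$$

The maps $L_\pm:X^6\to X^2$ are compact perturbations of the isomorphism $P$. By (i) and (ii), $L_+$ is bijective, and the range of $L_-$ consists of the functions orthogonal to $Q$. Since $\int Q^3\neq0$, Eq. (19) is an invertible linear system for $(z_1,z_2,g_1)$. The implicit function theorem yields the LS (18) for all small $\epsilon$, with $g_1\to\int Q^2/\int Q^3$.

Small perturbations $h$ of this LS obey $\partial_\tau h=(B_\epsilon-\epsilon)h$, where

$$B_\epsilon=-i\mathcal H_\epsilon,\qquad\mathcal H_\epsilon h=Ph-2|\Psi|^2h-\Psi^2\bar h .\tag{20}$$

These operators are real-linear, and spectra refer to their complexifications. The operator $\mathcal H_\epsilon$ is self-adjoint and differs from $\mathcal H_0$ by a bounded operator of norm $O(\epsilon)$. The group $e^{\tau B_\epsilon}$ acts on $H^2$. It conserves the energy $\langle h,\mathcal H_\epsilon h\rangle$ and the symplectic form $\langle ih,h'\rangle$.

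At $\epsilon=0$ we have $B_0(p+iq)=L_-q-iL_+p$. The essential spectrum is $\pm i[1,\infty)$, and zero is an isolated eigenvalue with eigenvectors $iQ$ and $\partial_jQ$. Let $\zeta_j=L_-^{-1}\partial_jQ$, with the parity of $\partial_jQ$. Then

$$B_0\chi=-iQ,\qquad B_0(i\zeta_j)=\partial_jQ .$$

These Jordan chains cannot be extended, because $\langle\chi,Q\rangle<0$ and $\langle\zeta_j,\partial_jQ\rangle>0$. Zero therefore has algebraic multiplicity six. Let $\Pi_\epsilon$ be the spectral projection of $B_\epsilon$ for a small fixed disk around zero. By the resolvent identity, $\Pi_\epsilon-\Pi_0=O(\epsilon)$ as a map from $L^2$ to $H^4$.

Consider first the kernel of $\Pi_\epsilon$. Any $h=p+iq$ in the kernel of $\Pi_0$ lies in the range of $B_0^2$. Thus $p$ is orthogonal to $Q$ and to both $\zeta_j$, and $q$ is orthogonal to $\chi$. By (i) and (iii), $\langle q,L_-q\rangle>0$ unless $q=0$.

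The form of $L_+$ is nonnegative on functions orthogonal to $Q$. Otherwise such a function and $\chi$ would span a negative plane, contradicting (ii). If the form vanishes at $p$, then $p$ is a constrained minimizer, so $L_+p=cQ$ and $p=c\chi+\sum c_j\partial_jQ$. The orthogonality conditions then force $p=0$.

The energy is therefore strictly positive on the kernel of $\Pi_0$. It equals $\langle h,Ph\rangle$ plus a weakly continuous form, so it is bounded below there by a positive multiple of $\|h\|_{H^2}^2$. This lower bound persists on the kernel of $\Pi_\epsilon$, since both the projection and the energy change by $O(\epsilon)$. Conservation of energy now shows that $e^{\tau B_\epsilon}$ is bounded in $H^2$ on that kernel, uniformly in $\tau$.

The reflections $y_j\to-y_j$ split the range of $\Pi_\epsilon$ into three invariant planes. The even plane is spanned by $\Pi_\epsilon\chi$ and $\Pi_\epsilon(iQ)$. The stationary equation gives $\mathcal H_\epsilon(i\Psi)=\epsilon(g-\Psi)$. Moreover, $\Psi-Q=O(\epsilon)$ uniformly, and $\mathcal H_\epsilon(iQ)=O(\epsilon)$ in $L^1\cap L^2$. Using $\mathrm{Im}\,g=-1$, we get

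$$\langle iQ,\mathcal H_\epsilon iQ\rangle=\langle iQ,\mathcal H_\epsilon i\Psi\rangle+O(\epsilon^2)=-\epsilon\int Q+O(\epsilon^2).\tag{21}$$

The matrix of the energy on the even plane is thus

$$\begin{pmatrix}\langle Q,\chi\rangle+O(\epsilon)&O(\epsilon)\\ O(\epsilon)&-\epsilon\int Q+O(\epsilon^2)\end{pmatrix}.\tag{22}$$

It is negative definite for small $\epsilon>0$, so the group is bounded on this plane too.

On the plane that is odd in $y_j$, translation invariance gives $B_\epsilon\partial_j\Psi=\epsilon\,\partial_j\Psi$. The symplectic form is nondegenerate on this plane, because $\langle\zeta_j,\partial_jQ\rangle\ne0$. The flow therefore preserves area, and the second eigenvalue is $-\epsilon$. Let $\Pi_t$ be the spectral projection onto the two translation modes. Restoring the damping, we have shown that

$$\|e^{\tau(B_\epsilon-\epsilon)}(1-\Pi_t)\|_{H^2\to H^2}\le C_\epsilon e^{-\epsilon\tau},\qquad\tau\ge0 .\tag{23}$$

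Nonlinear stability follows by the usual modulation argument [22]. Near $\Psi$ we write $\psi=\Psi(\mathbf y-\mathbf a(\tau))+h$, with $\Pi_th=0$. Since $H^2$ is an algebra, projecting Eq. (16) gives

$$\partial_\tau h=(B_\epsilon-\epsilon)h+\mathcal R,\qquad |\dot{\mathbf a}|+\|\mathcal R\|_{H^2}\le C_\epsilon\big(|\mathbf a|+\|h\|_{H^2}\big)\|h\|_{H^2},\tag{24}$$

with $\Pi_t\mathcal R=0$. As long as $|\mathbf a|+\|h\|_{H^2}$ is small, Eq. (23) and Gronwall's inequality give $\|h\|_{H^2}\le C_\epsilon e^{-\epsilon\tau/2}\|h(0)\|_{H^2}$. The total drift of $\mathbf a$ is then $O(\|h(0)\|_{H^2})$. For small initial data the smallness therefore persists for all times, and $\mathbf a$ converges exponentially.

It remains to read off the size. The pump $F=|g|/\sqrt\epsilon$ is continuous in $\epsilon$ and diverges as $\epsilon\to0$, so it takes every large value. The profile $\Psi-\psi_s$ is close to $Q_0$ in $X^6$. Hence $S$ and $d_{\rm FWHM}^2$ are bounded by constants times

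$$\ell^2=\frac{|g|}{\sqrt\delta}\,\frac{\sqrt{|D_2|}}{F},$$

which proves Eq. (15). These solitons have $\Gamma$ of order $F^2$, so they also attain the scaling of Eq. (14).

Let $S_{\min}$ be the infimum of $S$ over all stable LSs, all diffraction coefficients and all detunings. Equations (12) and (15) determine it up to a constant:

$$0.36\,\frac{\sqrt{|D_2|}}{F}\ \le\ S_{\min}\ \le\ C\,\frac{\sqrt{|D_2|}}{F}\qquad(D_2<0,\ F\ge F_0).\tag{25}$$

In Ref. [5] the minimal $\xi$ was seen to decrease with the detuning in the monostable range. We now see that it has no positive floor at larger detuning, and that reducing the diameter by a given factor costs the fourth power of that factor in pump power $F^2$.

Finally, we return to Eq. (2), with a real, even, integrable kernel and $\mathcal D=0$. The dispersion relation is now bounded, so $\mathcal N$ is infinite and Eq. (6) gives no restriction. Our third result is that a size limit can indeed be absent. *Suppose that the background satisfies*

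$$I_s<1,\qquad\Delta_b>\frac1{I_s}+\frac{3I_s}4 .\tag{26}$$

*Then every set $E$ of sufficiently small positive area $|E|$ carries an LS with $S\le C'|E|$, exponentially stable against small bounded perturbations.* The constant $C'$ does not depend on $E$.

The effective detuning is $\Delta=\Delta_b-\theta_0$, with $\theta_0=\int\theta$. Condition (26) can therefore hold in the monostable regime of Ref. [5]. An example is $\Delta=1.23$ and $I_s=0.9$, with any such kernel that has $\theta_0\ge0.56$. The states we construct are analogous to the discontinuous equilibria of scalar nonlocal bistable equations [23].

To prove the statement, write Eq. (1) as

$$\partial_tA=f(A)+i\theta*A,\qquad f(A)=F-(1+i\Delta_b)A+i|A|^2A .$$

Then $f(A_s)=-i\theta_0A_s$. The solutions of $f(A_1)=f(A_s)$ correspond to the roots $I=|A_1|^2$ of $\Phi(I)=\Phi(I_s)$, where $\Phi(I)=I[1+(\Delta_b-I)^2]$. Removing the factor $I-I_s$ leaves

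$$I^2+(I_s-2\Delta_b)I+1+(\Delta_b-I_s)^2=0 .$$

By Eq. (26), the discriminant $4\Delta_bI_s-3I_s^2-4$ is positive and $\Delta_b>\sqrt3$. The larger root satisfies $I_1>\Delta_b-I_s/2>I_s$. It is thus the largest root of the cubic, and it is simple. The real Jacobian $f'(A_1)$ has trace $-2$ and determinant $\Phi'(I_1)>0$, so it is stable.

We put $A=A_s+p$ outside $E$ and $A=A_1+q$ inside $E$. This field solves Eq. (1) whenever the complex functions $p$ and $q$ satisfy, on the whole plane,

$$\begin{aligned}\partial_tp&=f(A_s+p)-f(A_s)+i\theta*p+\Theta,\\ \partial_tq&=f(A_1+q)-f(A_1)+i\theta*p+\Theta,\end{aligned}\tag{27}$$

where $\Theta=i\theta*[\mathbf 1_E(A_1-A_s+q-p)]$.

Without $\Theta$, the origin is an equilibrium of Eq. (27). Its linearization is bounded and triangular, with diagonal blocks $L_s=f'(A_s)+i\theta*$ and $f'(A_1)$. The symbol of $L_s$ has the eigenvalues

$$-1\pm\sqrt{I_s^2-[\omega(\mathbf k)-2I_s]^2}.$$

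Their real parts are at most $I_s-1<0$, also in the limit $k\to\infty$. By Wiener's lemma, the spectrum of $L_s$ on $L^1$ and on $L^\infty$ obeys the same bound. The origin is therefore exponentially stable in $L^\infty$.

The term $\Theta$ is affine in $(p,q)$. Its constant and linear parts have $L^\infty$ norms of order

$$\kappa=\sup_{\mathbf r}\int_E|\theta(\mathbf r-\mathbf r')|\,d^2r',$$

which tends to zero with $|E|$. The stable equilibrium thus persists, with $p$ and $q$ of order $\kappa$. Any perturbation of $A$ is obtained by adding it to both $p$ and $q$, so $A$ is stable as well.

The stationary $p$ solves $(L_s+V)p=-\Theta$, where $V$ is multiplication by a matrix of norm $O(\kappa)$. This operator has a uniformly bounded inverse on $L^1$ and on $L^\infty$, given by the same Neumann series. Since $\|\Theta\|_1=O(|E|)$, we get $\|u\|_1=O(|E|)$. For small $|E|$ we also have $\|u\|_2^2\ge|A_1-A_s|^2|E|/4$. This proves $S\le C'|E|$. Such states concern the mean-field model: in a real metamaterial, effects outside that model, such as the unit-cell size, must set the limit.

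In conclusion, the area of a stationary LS in a Kerr cavity is bounded below by the pump and the density of cavity modes alone. In the weakly nonlocal model, this turns the numerical size limit of Ref. [5] into an explicit inequality for all shapes and parameters. For $D_2<0$ and strong pumping, stable solitons attain its scaling, with a diameter proportional to $|D_2|^{1/4}F^{-1/2}$. The limit comes from the growth of the dispersion relation at large wavenumbers, which an integrable kernel does not supply. We have not evaluated $C$ or $F_0$. Sharpness for $D_2>0$ and a corresponding bound for oscillating structures remain open.

---

[1] S. Barland *et al.*, Nature **419**, 699 (2002).

[2] T. Herr *et al.*, Nat. Photonics **8**, 145 (2014).

[3] L. A. Lugiato and R. Lefever, Phys. Rev. Lett. **58**, 2209 (1987).

[4] P. Kockaert, P. Tassin, G. Van der Sande, I. Veretennicoff, and M. Tlidi, Phys. Rev. A **74**, 033822 (2006).

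[5] L. Gelens, G. Van der Sande, P. Tassin, M. Tlidi, P. Kockaert, D. Gomila, I. Veretennicoff, and J. Danckaert, Phys. Rev. A **75**, 063812 (2007); arXiv:0912.1444.

[6] L. Gelens *et al.*, Phys. Rev. A **77**, 033841 (2008).

[7] H. Taheri and A. B. Matsko, Opt. Lett. **44**, 3086 (2019).

[8] P. Parra-Rivas *et al.*, Opt. Lett. **47**, 2438 (2022).

[9] R. J. Decker *et al.*, arXiv:2612.12574.

[10] Y. Fleck, T. G. Seidel, J. Yelo-Sarrión, J. Javaloyes, and S. V. Gurevich, arXiv:2611.03459.

[11] S. Coen and M. Erkintalo, Opt. Lett. **38**, 1790 (2013).

[12] R. Mandel and W. Reichel, SIAM J. Appl. Math. **77**, 315 (2017).

[13] L. Bengel, arXiv:2312.08205.

[14] L. Bengel and B. de Rijk, arXiv:2608.14077.

[15] W. J. Firth *et al.*, J. Opt. Soc. Am. B **19**, 747 (2002).

[16] M. Rumin, Duke Math. J. **160**, 567 (2011).

[17] R. R. Kallman and G.-C. Rota, in *Inequalities II*, edited by O. Shisha (Academic, New York, 1970), p. 187.

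[18] I. V. Barashenkov and Yu. S. Smirnov, Phys. Rev. E **54**, 5707 (1996).

[19] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985); M. K. Kwong, Arch. Ration. Mech. Anal. **105**, 243 (1989).

[20] D. Bonheure, J.-B. Castéras, E. Moreira dos Santos, and R. Nascimento, SIAM J. Math. Anal. **50**, 5027 (2018); B. Aceitón and S. Alarcón, arXiv:2612.38499.

[21] V. I. Karpman, Phys. Rev. E **53**, R1336 (1996); G. Fibich, B. Ilan, and G. Papanicolaou, SIAM J. Appl. Math. **62**, 1437 (2002).

[22] T. Kapitula and K. Promislow, *Spectral and Dynamical Stability of Nonlinear Waves* (Springer, New York, 2013).

[23] P. W. Bates, P. C. Fife, X. Ren, and X. Wang, Arch. Ration. Mech. Anal. **138**, 105 (1997); P. W. Bates and A. Chmaj, J. Stat. Phys. **95**, 1119 (1999).
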